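\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{para}[lemma]{}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{A wandering circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
{\sc Ceccherini-Silberstein}, {\sc Coornaert} et {\sc Salo} ont demand\'e si leur description des sous-d\'ecalages de type fini surjonctifs vaut pour tous les syst\`emes de Smale. Ils ont conjectur\'e que la propri\'et\'e de Myhill y entra\^ine celle de Moore, et que celle-ci \'equivaut \`a la surjonctivit\'e. On d\'emontre ces trois \'enonc\'es lorsque l'ensemble errant est totalement discontinu, et on les r\'efute en dimension un. La surjonctivit\'e des syst\`emes de Smale est en outre ind\'ecidable.
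\begin{center}{\bf Abstract}\end{center}
{\sc Ceccherini-Silberstein}, {\sc Coornaert} and {\sc Salo} asked whether their description of the surjunctive subshifts of finite type holds for all Smale systems. They conjectured that, for these systems, the Myhill property implies the Moore property, and that the latter is equivalent to surjunctivity. We prove the three statements when the wandering set is totally disconnected, and we disprove them in dimension one; the equivalence fails in both directions. We also show that surjunctivity of Smale systems is undecidable.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $X$ be a compact metrizable space and $f$ a homeomorphism of $X$. In this introduction $(X,f)$ is always a \emph{Smale system}, that is, $f$ is expansive and has the pseudo-orbit tracing property. Subshifts of finite type and Anosov diffeomorphisms are examples. Wandering points are allowed.

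We consider the continuous maps $X\to X$ that commute with $f$. Such a map is \emph{pre-injective} if it is injective on each homoclinic class. The system is \emph{surjunctive} if the injective ones are all surjective. It has the \emph{Moore property} if the surjective ones are pre-injective, and the \emph{Myhill property} if the pre-injective ones are surjective. For a full shift, the last two properties make up the Garden of Eden theorem of {\sc Moore} and {\sc Myhill}.

\medskip
These properties were understood in two settings.

1) {\sc Ceccherini-Silberstein} and {\sc Coornaert} \cite{CC} proved the Garden of Eden theorem for transitive Smale systems, and the surjunctivity of the non-wandering ones.

2) With {\sc Salo} \cite{CCS}, they treated all subshifts of finite type. For these, surjunctivity and the Moore property are equivalent, and they force the wandering part to be very small.

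\medskip
The general case is left open in \cite[\S9]{CCS}, where one finds the following question (Question~1 there) and two conjectures.
\begin{itemize}
\item[(Q)] Does every surjunctive Smale system split, up to conjugacy, as the disjoint union of a non-wandering Smale system and a countable subshift of finite type of Cantor--Bendixson rank at most $2$?
\item[(C1)] For Smale systems, the Myhill property implies the Moore property.
\item[(C2)] For Smale systems, the Moore property is equivalent to surjunctivity.
\end{itemize}

We first prove that (Q) has a positive answer, and that (C1) and (C2) hold, whenever the wandering set is totally disconnected (\ref{main}). Nothing is assumed about the basic sets. The proof lengthens or shortens, by a fixed amount, the time an orbit spends near a source. This requires choices, which can be made locally constant because the wandering set has enough open and closed subsets.

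\medskip
One wandering circle is enough to destroy all three statements. Put $\T=\R/\Z$, add an isolated symbol $*$, and let the shift act on
$$
X_1=\{x\in(\T\sqcup\{*\})^{\Z}\ :\ x_{n+1}=2x_n\ \text{whenever}\ x_n\in\T\}.
$$
This Smale system has the Myhill property, so it is surjunctive. It does not have the Moore property, and its wandering set is uncountable (\ref{circle}). The answer to (Q) is negative even for connected spaces (\ref{conn}).

\medskip
Next we place solenoids over a subshift of finite type. An endomorphism acts on the space of connected components, which is the subshift, and it is affine on each component. This gives a Smale system that has the Moore property without being surjunctive (\ref{moore}). Hence the three properties are subject to no relation except the obvious one, that the Myhill property implies surjunctivity (\ref{six}).

The same construction shows that no effective criterion can replace the one proposed in (Q). There is an explicit family of Smale systems, indexed by the matrices of $\mathrm{SL}_4(\Z)$, in which surjunctivity is undecidable (\ref{undec}).

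\medskip
As pointed out in \cite{CCS}, a positive answer to (Q) would have implied that Anosov diffeomorphisms are non-wandering. Our examples are not locally connected and leave that conjecture untouched. We do not discuss injunctivity, the fourth property studied in \cite{CCS}.

The principle that equivariant maps of tori and solenoids are affine goes back to {\sc Adler--Palais} \cite{AP} and {\sc Walters} \cite{W1}; we need it with a parameter. The undecidability comes from a theorem of {\sc Mihailova} \cite{Mi}.

\section{Preliminaries}

\subsection{Definitions}

\begin{para}
A \emph{system} is a compact metric space $(X,d)$ with a homeomorphism $f$. An \emph{endomorphism} is a continuous map $X\to X$ commuting with $f$. Two points $x,y$ are \emph{homoclinic} if $d(f^nx,f^ny)\to0$ as $|n|\to\infty$. The three properties defined in the introduction do not change when $f$ is replaced by $f^{-1}$.

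A \emph{$\delta$-chain} is a finite or infinite sequence $(x_n)$ with $d(fx_n,x_{n+1})<\delta$. A point $y$ \emph{$\epsilon$-traces} it if $d(f^ny,x_n)\le\epsilon$ for all $n$. The system is a \emph{Smale system} if the following two conditions hold.
\begin{itemize}
\item There is $c>0$ such that $x=y$ as soon as $d(f^nx,f^ny)\le c$ for all $n\in\Z$. The letter $c$ is reserved for this expansive constant.
\item For every $\epsilon>0$ there is $\delta>0$ such that every $\delta$-chain $(x_n)_{n\in\Z}$ is $\epsilon$-traced.
\end{itemize}
\end{para}

\begin{para}\label{crit}
To recognize Smale systems we use a classical criterion \cite{Re,Om}. An expansive system is a Smale system if and only if it has \emph{canonical coordinates}: for every $\epsilon>0$, and all $x,y$ close enough in terms of $\epsilon$, there is a point $z$ with
$$
d(f^nz,f^nx)\le\epsilon\quad\text{and}\quad d(f^{-n}z,f^{-n}y)\le\epsilon\qquad(n\ge0).
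$$
The same references show that these systems are the Smale spaces of {\sc Ruelle}.
\end{para}

\begin{para}\label{sft}
Graphs are finite and directed, and each vertex has an incoming and an outgoing edge. The bi-infinite edge paths of a graph form its \emph{edge shift}, with the map $(\sigma\omega)_n=\omega_{n+1}$. A totally disconnected Smale system is conjugate to a subshift of finite type \cite{W2}, hence to an edge shift \cite[Ch.~2]{LM}.

A compact metric space is countable of Cantor--Bendixson rank at most $2$ exactly when it has finitely many non-isolated points.
\end{para}

\begin{defn}\label{obs}
An \emph{obstruction} is a pair of endomorphisms $(\Phi,\Psi)$ such that $\Psi\Phi=\id$, the map $\Phi$ is not surjective, and $\Phi\Psi(x)$ is homoclinic to $x$ for every $x$.
\end{defn}

A system with an obstruction is not surjunctive, since $\Phi$ is injective. Nor does it have the Moore property: $\Psi$ is surjective, and for $x\notin\Phi(X)$ it identifies the distinct homoclinic points $x$ and $\Phi\Psi(x)$. An obstruction on an invariant open and closed subset extends to the whole system by the identity.

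\subsection{Basic sets}\label{basic}

We recall the spectral decomposition of a Smale system \cite[Ch.~3]{AH}. The non-wandering set $\Omega$ is the closure of the periodic points, and it equals the chain recurrent set. It is itself a Smale system. It is the disjoint union of finitely many closed invariant transitive sets, the \emph{basic sets}. Two points of a basic set are joined by a $\delta$-chain for every $\delta$, and an infinite basic set has no isolated point. Every endomorphism maps $\Omega$ into $\Omega$.

Each orbit tends to one basic set in the past and to one in the future. These differ if and only if the orbit lies in the \emph{wandering set} $W=X\setminus\Omega$. In that case we say that the orbit \emph{leaves} the first and \emph{enters} the second. A \emph{source} is a basic set that is left by some orbit and entered by none. A \emph{sink} is a source of $f^{-1}$.

\subsection{Three lemmas}

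Here $(X,f)$ is a Smale system. The three statements are standard.

\begin{lemma}\label{unif}
{\rm(i)} For every $\eta>0$ there is $N$ such that $d(x,y)<\eta$ whenever $d(f^nx,f^ny)\le c$ for $|n|\le N$.

{\rm(ii)} If $2\epsilon\le c$, a bi-infinite chain is $\epsilon$-traced by at most one point. This point depends continuously on the chain, for the product topology.
\end{lemma}

\begin{proof}
If (i) failed, a limit of counterexamples would contradict expansiveness. In (ii), uniqueness follows from expansiveness. The tracing map has a closed graph and a compact target, so it is continuous.
\end{proof}

\begin{lemma}[Shortening]\label{short}
Let $\delta>0$. There is $m_0\ge1$ such that, for each positive multiple $m$ of $m_0$, there is $\ell\ge m+2$ with the following property: every $x$ is joined to $f^\ell x$ by a $\delta$-chain with $\ell-m$ steps.
\end{lemma}

\begin{proof}
Cover $X$ by $q$ sets of diameter less than $\delta$. Put $m_0=q!$ and $\ell=mq(q+1)+1$. Divide the times $1,\dots,\ell-1$ into $mq$ blocks of $q+1$ consecutive times. Each block contains times $i$ and $i+j$, with $1\le j\le q$, such that $d(f^ix,f^{i+j}x)<\delta$. Some value of $j$ occurs in at least $m$ blocks. In $m/j$ of these, delete the points $f^ix,\dots,f^{i+j-1}x$.
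\end{proof}

The same argument applies to a graph with $q$ vertices: each path of length $\ell$ has the same endpoints as some path of length $\ell-m$.

\begin{lemma}\label{rep}
Let $B$ be a basic set that no orbit enters. There is an open set $V\supset B$, whose closure meets no other basic set, such that
$$
f^{-1}(\overline V)\subset V,\qquad \bigcap_{n\ge0}f^{-n}V=B .
$$
If moreover no orbit leaves $B$, then $B$ is open and closed.
\end{lemma}

\begin{proof}
Choose $\epsilon$ so that the closed $\epsilon$-neighbourhood of $B$ meets no other basic set. An orbit that eventually stays in this neighbourhood tends to $B$, so it lies in $B$.

Let $\delta$ be a tracing constant for $\epsilon$. Let $V$ be the set of initial points of the finite $\delta$-chains that have at least one step and end in $B$. It is open, it contains $B$, and $f^{-1}(\overline V)\subset V$. Extend such a chain by true orbits on both sides. Its tracing point lies in $B$, so $V$ is contained in the closed $\epsilon$-neighbourhood of $B$. The formula for the intersection follows.

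Every point of $V$ tends to $B$ in the past. So $V=B$ if no orbit leaves $B$.
\end{proof}

\section{Known cases}

\subsection{Non-wandering systems}

\begin{prop}[{\sc Ceccherini-Silberstein, Coornaert}]\label{nw}
A non-wandering Smale system is surjunctive and has the Moore property.
\end{prop}

\begin{proof}
An injective endomorphism permutes the finitely many points of each period. The periodic points are dense, so it is surjective.

For the second assertion we quote from \cite{CC} that a transitive Smale system has the Moore property. An endomorphism $\Phi$ maps each basic set into a basic set. If it is surjective, it permutes them, and some iterate maps each one onto itself. Homoclinic points lie in the same basic set, so this iterate is pre-injective. Then $\Phi$ is pre-injective too.
\end{proof}

\subsection{Subshifts of finite type}

The classification in this case is due to {\sc Ceccherini-Silberstein}, {\sc Coornaert} and {\sc Salo} \cite{CCS}. We include a proof of the part that we need, in terms of obstructions.

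\begin{prop}\label{symb}
A subshift of finite type without obstruction is the disjoint union of two subshifts of finite type, one non-wandering and the other with finitely many non-isolated points.
\end{prop}

\begin{proof}
We may work with the edge shift of a graph with $q$ vertices. By a \emph{component} we mean a strongly connected component containing a cycle. Suppose that some edge leaves a component $\Delta$. We show that every vertex of $\Delta$ has in-degree one in the graph.

Let $U$ be the set of vertices from which $\Delta$ can be reached. No edge enters $U$ from outside, so a path has at most one edge leaving $U$; call it the \emph{crossing}. Put $m=q!$ and take $\ell$ as in \ref{short}. For each vertex $z$ that lies on a cycle, fix a closed path $\gamma_z$ of length $m$ at $z$.

Consider a bi-infinite path with a crossing. Let $z$ be the last vertex lying on a cycle that it visits before the crossing; this visit is fewer than $q$ steps before the crossing. We leave in place everything that follows this visit.
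\begin{itemize}
\item The map $\Phi$ inserts $\gamma_z$ just before the visit.
\item The map $\Psi$ deletes the $m$ edges before the visit if they form $\gamma_z$. Otherwise it replaces the $\ell$ edges before the visit by a path of length $\ell-m$ with the same endpoints, chosen once for each path of length $\ell$.
\end{itemize}
On paths that stay in $U$, put $\Phi=\sigma^m$ and $\Psi=\sigma^{-m}$. On paths that avoid $U$, both maps are the identity.

These are sliding block codes. We have $\Psi\Phi=\id$, and $\Phi\Psi$ changes finitely many coordinates of each path. As there is no obstruction, $\Phi$ is surjective.

Let $z\in\Delta$ be the origin of an edge leaving $\Delta$. That edge is a crossing, so $\gamma_z$ must be the only path of length $m$ ending at $z$. Every vertex of $\Delta$ reaches $z$ in fewer than $q\le m$ steps, and therefore has in-degree one.

Thus a component with an outgoing edge is a cycle with no incoming edge. By reversing time, a component with an incoming edge is a cycle with no outgoing edge. The components with neither form the non-wandering part. In the remaining part, a non-periodic path runs from a cycle of the first kind to one of the second kind. It is determined by the finite segment between them, so it is isolated.
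\end{proof}

\section{Totally disconnected wandering sets}

In this section $(X,f)$ is a Smale system whose wandering set $W$ is totally disconnected. We use the fact that a continuum with more than one point contains, through each of its points, arbitrarily small continua with more than one point \cite[Ch.~V]{Na}.

\subsection{Continua and sources}

\begin{lemma}\label{cont}
{\rm(i)} A continuum of $X$ with more than one point lies in a basic set.

{\rm(ii)} A basic set that is both entered and left is totally disconnected.
\end{lemma}

\begin{proof}
(i) Such a continuum cannot meet $W$, which is open and totally disconnected.

(ii) Let $B$ be this basic set. Take $\epsilon\le c/2$ smaller than half the distance between any two basic sets, and a tracing constant $\delta$ for $\epsilon$. Let $Q\subset B$ be a continuum of diameter less than $\delta/2$.

Some orbit enters $B$, and $B$ is chain transitive. So there is a $\delta/2$-chain $(w_n)_{n\le0}$ with $w_0\in Q$ that tends in the past to another basic set. For $x\in Q$, let $\alpha(x)$ be the point that $\epsilon$-traces the $\delta$-chain
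$$
\dots,\ w_{-2},\ w_{-1},\ x,\ fx,\ f^2x,\ \dots
$$
This point is wandering. The map $\alpha:Q\to W$ is continuous (\ref{unif}), hence constant. So the forward orbits of the points of $Q$ stay within $c$ of one another.

If $Q$ is small enough, the same argument applies to $f^{-1}$, since some orbit leaves $B$. By expansiveness, $Q$ is a point.
\end{proof}

\begin{prop}\label{source}
If $X$ has an infinite source $B$, it has an obstruction.
\end{prop}

\begin{proof}
\emph{1) An open and closed fundamental domain.} Let $V_0$ be given by \ref{rep}. By \ref{cont}\,(i), no connected component of $X$ meets both of the closed sets $f^{-1}(\overline{V_0})$ and $X\setminus V_0$. As $X$ is compact, there is an open and closed set $V$ with $f^{-1}(\overline{V_0})\subset V\subset V_0$. The sets $f^{-n}V$ decrease to $B$.

The set $D=V\setminus f^{-1}V$ is open and closed, and its iterates are pairwise disjoint. It lies in $W$, so it is totally disconnected. It is not empty, because some orbit leaves $B$. We have
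$$
X=B\ \sqcup\ \bigsqcup_{n\in\Z}f^nD\ \sqcup\ Y,
$$
where $Y=X\setminus\bigcup_n f^nV$ is closed and invariant.

\smallskip
\emph{2) Constants.} Let $\delta_1$ be a tracing constant for $c/2$. Put $\epsilon=\min(c,\delta_1)/3$, and let $\delta\le\epsilon$ be a tracing constant for $\epsilon$. For large $N$, every point of $E=f^{-N}D$ is at distance less than $\delta/2$ from $B$, and
\begin{equation}\label{stay}
x\in E\ \text{ and }\ d(f^ny,f^nx)\le c\ \text{ for all } n\ge0\quad\Longrightarrow\quad y\in E .
\end{equation}
Indeed, apply \ref{unif}\,(i) to $f^Nx$ and $f^Ny$, taking for $\eta$ the distance from $D$ to its complement. Fix such an $N$.

Since $E$ is compact and totally disconnected, there are a finite set $P$ of periodic points of $B$ and a locally constant map $p:E\to P$ with $d(x,p(x))<\delta$. Fix $x^*\in E$. Since $B$ has no isolated point, there is a periodic point $p^*\in B\setminus P$ with $d(x^*,p^*)<\delta$.

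Let $m$ be a common multiple of the periods of the points of $P\cup\{p^*\}$ and of the integer $m_0$ that \ref{short} attaches to $\delta_1$. Let $\ell$ be given by that lemma.

\smallskip
\emph{3) Extension.} Let $\Theta:E\to E$ be continuous. Suppose that there are integers $j$ and $n_0$ such that, for all $x\in E$,
$$
d(f^n\Theta x,f^nx)\le c\quad(n\ge0),\qquad d(f^n\Theta x,f^{n+j}x)\le c\quad(n\le -n_0).
$$
Extend $\Theta$ equivariantly to $\bigcup_nf^nE$, by $f^j$ on $B$, and by the identity on $Y$. We claim that the result is continuous.

By \ref{unif}\,(i), the two distances above tend to $0$ uniformly in $x$, as $n\to+\infty$ and $n\to-\infty$ respectively. Consider a sequence $f^{n_i}x_i$ with $x_i\in E$. The sets $f^nV$ are open and closed. So $n_i\to+\infty$ if the sequence converges to a point of $Y$, and $n_i\to-\infty$ if it converges to a point of $B$. The claim follows.

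\smallskip
\emph{4) The map $\Phi$.} Let $x\in E$, and let $p'$ satisfy $f^mp'=p'$ and $d(x,p')<\delta$. Write $I(x,p')$ for the point that $\epsilon$-traces the $\delta$-chain
$$
x_n=\begin{cases} f^{n+m}x & (n<-m),\\ f^np' & (-m\le n<0),\\ f^nx & (n\ge0).\end{cases}
$$
It lies in $E$ by \eqref{stay}. The map $\Phi(x)=I(x,p(x))$ is continuous on $E$. Extend it by step 3, with $j=m$.

Suppose that $I(x^*,p^*)=\Phi(x)$ with $x\in E$. Then $d(f^np^*,f^np(x))\le2\epsilon\le c$ for $-m\le n<0$, hence for all $n$. This gives $p^*=p(x)\in P$, which is false. Since $\Phi$ preserves $B$, $Y$ and each $f^nE$, it is not surjective.

\smallskip
\emph{5) The map $\Psi$.} For $y\in\Phi(E)$ we have $d(f^{-m}y,y)<2\epsilon+\delta\le\delta_1$. Choose an open and closed subset $E_1$ of $E$ that contains $\Phi(E)$ and on which $d(f^{-m}y,y)<\delta_1$. To $y\in E_1$ attach the $\delta_1$-chain
$$
y_n=f^{n-m}y\quad(n<0),\qquad y_n=f^ny\quad(n\ge0).
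$$
For $y\in E\setminus E_1$, Lemma \ref{short} provides a $\delta_1$-chain with
$$
y_n=f^{n-m}y\quad(n\le m-\ell),\qquad y_n=f^ny\quad(n\ge0).
$$
The intermediate points $y_n$, for $m-\ell<n<0$, also serve for all points near $y$. So they can be chosen locally constant on $E\setminus E_1$.

In both cases let $\Psi(y)$ be the point that $c/2$-traces the chain. This defines a continuous map $E\to E$. Extend it by step 3, with $j=-m$.

The chain attached to $\Phi(x)$ is $\epsilon$-traced by $x$, so $\Psi\Phi(x)=x$ for $x\in E$. Hence $\Psi\Phi=\id$. The map $\Phi\Psi$ is the identity on $B\cup Y$. For $y\in E$, the limits found in step 3 show that $\Phi\Psi(y)$ is homoclinic to $y$, because the two shifts of the past cancel. So $(\Phi,\Psi)$ is an obstruction.
\end{proof}

\subsection{The classification: statement and proof}

\begin{thm}\label{main}
For a Smale system with totally disconnected wandering set, the following conditions are equivalent.
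\begin{itemize}
\item[\rm(i)] It is surjunctive.
\item[\rm(ii)] It has the Moore property.
\item[\rm(iii)] It is the disjoint union of a non-wandering Smale system and a system conjugate to a countable subshift of finite type of Cantor--Bendixson rank at most $2$.
\item[\rm(iv)] It has finitely many wandering orbits.
\end{itemize}
In particular, for such a system the Myhill property implies the Moore property.
\end{thm}

\begin{proof}
(i) or (ii) $\Rightarrow$ (iii). There is no obstruction. By \ref{source}, applied to $f$ and to $f^{-1}$, all sources and sinks are finite. The basic sets that are neither entered nor left are open and closed (\ref{rep}). Let $X'$ be the complement of their union. It is a Smale system without obstruction, and it is totally disconnected by \ref{cont}. Now apply \ref{sft} and \ref{symb}.

(iii) $\Rightarrow$ (iv). The non-isolated points of the subshift form a finite invariant set. By expansiveness, every other orbit of the subshift meets the complement of a fixed small open neighbourhood of this set. That complement is compact and discrete, hence finite.

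(iv) $\Rightarrow$ (i). An injective endomorphism maps $\Omega$ onto $\Omega$ (\ref{nw}), hence $W$ into $W$. It is injective on the finite set of wandering orbits, so it permutes them.

(iv) $\Rightarrow$ (ii). Let $\Phi$ be surjective. Each wandering orbit is the image of a wandering orbit, so $\Phi$ permutes these orbits. They are infinite, so $\Phi$ restricts to a bijection of $W$. Consequently $\Phi(\Omega)=\Omega$, and two distinct points with the same image both lie in $\Omega$. They are not homoclinic, by \ref{nw}.
\end{proof}

\section{Solenoids over a subshift}

\subsection{The construction}

\begin{para}\label{sol}
Put $A=\Z[1/2]$, and consider the dyadic solenoid
$$
S=\{x\in\T^{\Z}: x_{n+1}=2x_n\text{ for all }n\}.
$$
It is a compact group and an $A$-module; multiplication by $2$ is the shift. The map $\iota:\R\to S$, $\iota(t)=(2^nt)_n$, is injective and $A$-linear, with dense image. So $S$ is connected, and multiplication by a non-zero element of $A$ is surjective. The kernel of such a multiplication is finite.

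Fix $s\ge1$ and give $\R^s$ the supremum norm. We also write $\iota$ for the map $\R^s\to S^s$. Let $\pi:S^s\to\T^s$ be the coordinate of index $0$, and let $K=\ker\pi$. The map $\pi$ commutes with integer matrices.

The subgroup $2^NK$ is the kernel of the coordinate of index $-N$. Hence $\bigcap_N2^NK=0$, and the sets
\begin{equation}\label{nbhd}
\{\iota(u)+\kappa\ :\ \|u\|<\eta,\ \kappa\in2^NK\}
\end{equation}
form a basis of neighbourhoods of $0$.

A matrix $L\in\mathrm M_s(A)$ acts on $S^s$. It is surjective if $\det L\ne0$, and it is not injective if $\det L=0$. The continuous homomorphisms $S^s\to\T^s$ are the maps $\pi\circ L$, and $L$ is unique.
\end{para}

\begin{defn}
A matrix $M$ is \emph{admissible} if $M\in\mathrm{GL}_s(A)$, its entries are even integers, and $\|M^{-1}\|\le1/2$. Let $\Sigma$ be the edge shift of a graph each of whose edges $e$ carries an admissible matrix $M_e$. The \emph{associated system} is
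$$
X=\Sigma\times S^s,\qquad f(\omega,x)=(\sigma\omega,M_{\omega_0}x).
$$
\end{defn}

Note that $MK\subset2K$ when $M$ is admissible.

\begin{prop}
The associated system is a Smale system.
\end{prop}

\begin{proof}
Choose $\eta>0$ with $\eta(1+\|M_e\|)<1$ for all $e$. Consider two orbits that stay close enough. They have the same $\omega$, and their difference $y^{(n)}\in S^s$ at time $n$ is such that $\pi(y^{(n)})$ lifts to some $u_n\in\R^s$ with $\|u_n\|\le\eta$.

The integer vector $u_{n+1}-M_{\omega_n}u_n$ has norm less than $1$, so it vanishes. Hence $\|u_n\|\le\|u_{n+1}\|/2$ for all $n$, which forces $u_n=0$. Thus $y^{(-n)}\in K$ and $y^{(0)}\in2^nK$ for all $n\ge0$. So $y^{(0)}=0$, and $f$ is expansive.

Now let $(\omega,x)$ and $(\omega',x')$ be close. Then $\omega$ and $\omega'$ agree on $[-N,N]$, and $x-x'=\iota(u)+\kappa$ as in \eqref{nbhd}, with $N$ large and $u$ small. Let $\omega''$ have the past of $\omega'$ and the future of $\omega$, and put $x''=x'+\iota(u)=x-\kappa$.

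At times $n\ge0$, the second coordinates of the orbits of $(\omega'',x'')$ and $(\omega,x)$ differ by an element of $2^NK$. At times $n\le0$, those of $(\omega'',x'')$ and $(\omega',x')$ differ by some $\iota(u')$ with $\|u'\|\le\|u\|$. So \ref{crit} applies.
\end{proof}

\subsection{Endomorphisms}

We use the theorem of {\sc van Kampen} \cite{vK}: a continuous map from a compact connected abelian group to $\T$ is the sum of a character and of a map that lifts continuously to $\R$, and the character is unique.

\begin{prop}\label{aff}
Every endomorphism of the associated system has the form
$$
\Phi(\omega,x)=(\phi\omega,\ L_\omega x+\tau(\omega)).
$$
Here $\phi$ is an endomorphism of $\Sigma$, the map $\tau:\Sigma\to S^s$ is continuous, and $L:\Sigma\to\mathrm M_s(A)$ is locally constant and satisfies
\begin{equation}\label{coc}
L_{\sigma\omega}\,M_{\omega_0}=M_{(\phi\omega)_0}\,L_\omega .
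\end{equation}
Conversely, every such pair $(\phi,L)$ defines an endomorphism, with $\tau=0$.
\end{prop}

\begin{proof}
The connected components of $X$ are the sets $\{\omega\}\times S^s$. Hence $\Phi(\omega,x)=(\phi\omega,\Phi_\omega(x))$ for an endomorphism $\phi$ of $\Sigma$. Put $\tau(\omega)=\Phi_\omega(0)$ and $g(\omega,x)=\Phi_\omega(x)-\tau(\omega)$. Equivariance gives
\begin{equation}\label{eqg}
g(f(\omega,x))=M_{(\phi\omega)_0}\,g(\omega,x).
\end{equation}

Apply van Kampen's theorem to $\pi g(\omega,\cdot)$. For $\omega'$ near $\omega$, the difference $\pi g(\omega',\cdot)-\pi g(\omega,\cdot)$ is uniformly small, so it lifts continuously to $\R^s$. Using a finite partition of $\Sigma$ into open and closed sets, we can therefore write
$$
\pi g(\omega,x)=\pi(L_\omega x)+\rho(\omega,x)\pmod{\Z^s},
$$
with $L$ locally constant and $\rho:X\to\R^s$ continuous. As $\rho(\omega,0)\in\Z^s$, we may assume that $\rho(\omega,0)=0$.

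Substitute this in \eqref{eqg}. The uniqueness of the character gives \eqref{coc}. The continuous function $\rho\circ f-M_{(\phi\omega)_0}\rho$ then has values in $\Z^s$. It vanishes at $x=0$, hence everywhere, because $S^s$ is connected. So $\sup\|\rho\|\le\frac12\sup\|\rho\|$, and $\rho=0$.

The map $g(\omega,x)-L_\omega x$ thus has values in $K$. It also satisfies \eqref{eqg}, so it has values in $2^nK$ for every $n$, and it is zero. The converse is immediate.
\end{proof}

\begin{cor}\label{inj}
If $\Phi$ is injective, then every $L_\omega$ is non-singular and $\phi$ is injective. In that case $\Phi$ is surjective if and only if $\phi$ is.
\end{cor}

\begin{proof}
Each $L_\omega$ is injective on $S^s$, hence non-singular. So $\Phi$ maps each connected component onto a connected component.
\end{proof}

\begin{cor}\label{endS}
The endomorphisms of the system $(S,\,x\mapsto2x)$ are the multiplications by the elements of $A$.
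\end{cor}

\begin{proof}
Take the graph with one loop, labelled $2$. The constant $\tau$ satisfies $2\tau=\tau$, so it is zero.
\end{proof}

\section{Two surjunctive examples}

A system of the form proposed in (Q) has a countable wandering set. In both examples below the wandering set is uncountable.

\subsection{The wandering circle}

Give $\T$ its usual distance, and put $*$ at distance $1$ from every point of $\T$. The set $X_1$ of the introduction is closed in $(\T\sqcup\{*\})^\Z$. Let $f$ be the shift on it.

The connected components of $X_1$ are the solenoid $S$, the fixed point $o=(\dots,*,*,\dots)$, and the circles
$$
C_k=\{x\in X_1: x_{k-1}=*,\ x_k\in\T\}\qquad(k\in\Z).
$$
Write $[k,t]$ for the point of $C_k$ with $x_k=t$, so that $f[k,t]=[k-1,t]$. The circles are open, hence wandering, and their union is dense.

\begin{thm}\label{circle}
The system $X_1$ is a Smale system. It has the Myhill property and does not have the Moore property.
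\end{thm}

\begin{proof}
\emph{1) It is a Smale system.} Suppose that $x_n$ and $y_n$ are within $1/4$ for all $n$. Then $*$ occupies the same places in $x$ and in $y$. At the other places the distance from $x_n$ to $y_n$ doubles at each step, so it is zero. Thus $f$ is expansive.

Suppose now that $x_n$ and $y_n$ are within $\delta\le1/4$ for $|n|\le N$. If $y_0\in\T$, lift $x_0-y_0$ to a real number $u$ with $|u|\le\delta$. Define $z\in X_1$ by
$$
z_n=\begin{cases}x_n&(n\ge0),\\ y_n+2^nu&(n<0,\ y_n\in\T),\\ *&(n<0,\ y_n=*).\end{cases}
$$
Then $z_n$ is within $2\delta$ of $x_n$ for $n\ge-N$, and within $\delta$ of $y_n$ for $n\le N$. So \ref{crit} applies.

\smallskip
\emph{2) The Moore property fails.} Put $\Psi(x)_n=*$ if $x_{n-1}=*$, and $\Psi(x)_n=x_n$ otherwise. This endomorphism is the identity on $S\cup\{o\}$, and
$$
\Psi[k,t]=[k+1,2t].
$$
So it is surjective. It identifies $[0,0]$ and $[0,\frac12]$, which differ in a single coordinate.

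\smallskip
\emph{3) The Myhill property holds.} Let $\Phi$ be pre-injective. The set $\Phi(S)$ is connected and invariant. It is not a point, because $0$ and $\iota(1)$ are homoclinic. Hence $\Phi(S)\subset S$, and $\Phi$ acts on $S$ as multiplication by some non-zero $L\in A$ (\ref{endS}).

Consider the continuous maps
$$
g_n:\T\to\T\sqcup\{*\},\qquad g_n(t)=\Phi([0,t])_n=\Phi([-n,t])_0 .
$$
If $\xi\in S$ satisfies $\xi_{-n}=t$, then $\xi$ and $[-n,t]$ agree at all indices $\ge-n$. For large $n$ the number $2^nL$ is an integer, and $\Phi(\xi)_0=(2^nL)\,t$. By uniform continuity of $\Phi$, for large $n$ the map $g_n$ is everywhere within $1/4$ of $t\mapsto(2^nL)\,t$. It is therefore a map $\T\to\T$ of degree $2^nL\neq0$.

The set $\Phi(C_0)$ lies in one connected component, and we have just seen that this is not $\{o\}$. If it were $S$, we would have $g_n=2^ig_{n-i}$ for all $i\ge0$, and the degree of $g_n$ would be divisible by every power of $2$.

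So $\Phi(C_0)\subset C_k$ for some $k$. Since $g_n=2^{n-k}g_k$ for $n\ge k$, the map $g_k$ has non-zero degree. Hence $\Phi(C_0)=C_k$. By equivariance the image of $\Phi$ contains all the circles, and it is closed. So $\Phi$ is surjective.
\end{proof}

This answers (Q) in the negative. It also disproves (C1), and the implication from surjunctivity to the Moore property in (C2).

\subsection{A connected example}

Let $\widehat\R=\R\cup\{\infty\}$ be the one-point compactification of $\R$. Put
$$
X_2=\{(t,\iota(t)):t\in\R\}\ \cup\ (\{\infty\}\times S)\ \subset\ \widehat\R\times S,\qquad f(t,x)=(2t,2x).
$$
This is a compact set, made of a line and a solenoid. The closure of the line meets the solenoid, so $X_2$ is connected. The wandering points are those of the line other than the origin.

\begin{prop}\label{conn}
The system $X_2$ is a surjunctive Smale system.
\end{prop}

\begin{proof}
Two orbits that stay close enough have the same second coordinate, because $S$ is expansive. If both are on the line, they coincide, as $\iota$ is injective. An orbit on the line tends to the origin in the past, so it cannot stay close to one on the solenoid. Thus $f$ is expansive.

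The group $\R$ acts continuously on $X_2$ by $u\cdot(t,x)=(t+u,x+\iota(u))$, and $f(u\cdot z)=2u\cdot f(z)$. Let $z=(t,x)$ and $z'=(t',x')$ be close. Write $x-x'=\iota(u)+\kappa$ as in \eqref{nbhd}, and put $z''=u\cdot z'=(t'',x-\kappa)$. The backward orbit of $z''$ stays close to that of $z'$.

In the future, the second coordinates of the orbits of $z''$ and $z$ differ by elements of $2^NK$. For the first coordinates, fix a large $R$. If $z$ and $z'$ are close enough, there are two cases.
\begin{itemize}
\item Both $t$ and $t''$ lie outside $[-R,R]$. Then so do their forward iterates, which remain close to $\infty$.
\item Both are finite and $|t-t''|<1$. Then $\iota(t-t'')=\kappa\in K$, so $t-t''$ is an integer and $t=t''$.
\end{itemize}
So \ref{crit} applies.

Let $\Phi$ be an injective endomorphism. It maps $\Omega$ onto $\Omega$ (\ref{nw}), so it fixes the origin and maps the solenoid onto itself. On the line it is then given by a continuous injection $g:\R\to\R$ with $g(2t)=2g(t)$. Such a map is monotone and unbounded at both ends, hence surjective.
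\end{proof}

\section{Systems with three basic sets}

\subsection{Passages and their lengths}

\begin{para}\label{graph}
Let $\Gamma$ be the graph with vertices $-$, $0$, $+$ and the following edges: a loop $a$ at $-$, a loop $b$ at $+$, loops $g_0,\dots,g_r$ at $0$, an edge $u$ from $-$ to $0$, and an edge $v$ from $0$ to $+$. Let $\Gamma'$ be obtained by adding an edge $h$ from $-$ to $+$.

On either graph, choose matrices $H_e\in\mathrm{SL}_s(\Z)$, with $H_e=I$ for $e\in\{a,b,u,v,g_0\}$. Let $k\ge1$ be the least integer for which all the matrices $2^kH_e$ are admissible. Put
$$
M_a=M_b=2^{k+1}I,\qquad M_e=2^kH_e\quad(e\ne a,b),
$$
and consider the associated system. We write $e^\infty$ for the fixed point of $\Sigma$ given by a loop $e$.

A \emph{passage} is a point of $\Sigma$ equal to $a$ in the far past and to $b$ in the far future. Its \emph{length} $|\omega|$ is the number of its edges other than $a$ and $b$. Passages are dense in $\Sigma$, and those of a given length form finitely many orbits.

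Whenever almost all the factors are $I$, we put
$$
H(\omega)=\cdots H_{\omega_1}H_{\omega_0}H_{\omega_{-1}}\cdots .
$$
\end{para}

\begin{lemma}\label{len}
With the notation of \ref{aff}, suppose that $\phi$ fixes $a^\infty$ and $b^\infty$, and that $L_-=L_{a^\infty}$ and $L_+=L_{b^\infty}$ are non-singular. Then $\phi$ maps passages to passages, and there is an integer $m\ge0$ such that, for every passage $\omega$,
$$
|\phi\omega|=|\omega|+m,\qquad H(\phi\omega)=2^mL_+H(\omega)L_-^{-1}.
$$
\end{lemma}

\begin{proof}
The first assertion follows from continuity. Iterate \eqref{coc} from the far past to the far future, and divide each factor by $2^{k+1}$. This gives
$$
L_+\,2^{-|\omega|}H(\omega)=2^{-|\phi\omega|}H(\phi\omega)\,L_- .
$$
Taking determinants shows that $m=|\phi\omega|-|\omega|$ does not depend on $\omega$. Taking a shortest passage shows that $m\ge0$.
\end{proof}

\begin{lemma}\label{pump}
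The system over $\Gamma$ is not surjunctive. The system over $\Gamma'$ is not surjunctive if $H_h$ is a product of matrices $H_{g_i}$.
\end{lemma}

\begin{proof}
Over $\Gamma$, take $m=1$ and ignore what concerns $h$. Over $\Gamma'$, write $H_h=H_{e_{m-1}}\cdots H_{e_1}$, where $m\ge1$ and the $e_i$ are loops at $0$.

A point of $\Sigma$ contains at most one edge from $\{v,h\}$, and that edge is followed only by $b$. Let $\phi$ be the block code that makes the replacements
$$
v\,b^m\ \longmapsto\ g_0^m\,v,\qquad h\,b^m\ \longmapsto\ u\,e_1\cdots e_{m-1}\,v
$$
and changes nothing else.

Each replacement can be undone. The second produces passages of length $m+1$, whereas the passages produced by the first have length at least $m+2$. So $\phi$ is injective. It is not surjective, as its image contains no shortest passage.

If $\omega$ has $v$ or $h$ at a position $j<0$, put
$$
L_\omega=\bigl(M_{(\phi\omega)_{-1}}\cdots M_{(\phi\omega)_j}\bigr)\bigl(M_{\omega_{-1}}\cdots M_{\omega_j}\bigr)^{-1}.
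$$
Put $L_{b^\infty}=2^{-m}I$, and $L_\omega=I$ in all other cases. Relation \eqref{coc} holds by construction.

For $j<-m$ the products contain the whole replaced block, and the formula gives $2^{-m}I$. Hence $L_\omega$ depends only on $\omega_{-m},\dots,\omega_{-1}$. It belongs to $\mathrm{GL}_s(A)$. So $(\phi,L)$ defines an injective endomorphism that is not surjective.
\end{proof}

\subsection{The Moore property without surjunctivity}

Let $X_3$ be the system over $\Gamma$ with $r=0$ and $s=1$. Thus $a$ and $b$ act on $S$ by $4$, while $u$, $v$ and $g=g_0$ act by $2$. The subshift $\Sigma$ is countable. It consists of three fixed points, the orbit of $\cdots aaugg\cdots$, the orbit of $\cdots ggvbb\cdots$, and one orbit of passages of each length $\ge2$.

\begin{thm}\label{moore}
The Smale system $X_3$ has the Moore property and is not surjunctive.
\end{thm}

\begin{proof}
The second assertion is \ref{pump}. Let $\Phi$ be a surjective endomorphism, written as in \ref{aff}. Then $\phi$ is surjective. Only finitely many orbits are not passages, so some passage is mapped to a passage. Hence $\phi$ fixes $a^\infty$ and $b^\infty$.

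The set where $L$ vanishes is open and closed, and it is invariant by \eqref{coc}. Every orbit accumulates on a fixed point, and the three fixed points are linked by orbits. So this set is empty or equal to $\Sigma$. In the second case the image of $\Phi$ would be countable. Thus $L$ vanishes nowhere, and \ref{len} applies.

Let $R$ be a radius for the block code $\phi$. Suppose that $\phi(g^\infty)$ were $a^\infty$ or $b^\infty$. Then the image of a passage would carry $a$ or $b$ at every position farther than $R$ from the positions of $u$ and $v$. Its length would be bounded, contrary to \ref{len}.

So $\phi$ fixes $g^\infty$, and it preserves each orbit that is not a passage. Surjectivity now forces $m=0$. Hence $\phi$ preserves every orbit, and it is injective.

Two points with the same image under $\Phi$ therefore lie over the same $\omega$. Their difference $y$ belongs to the finite group $\ker L_\omega$. Along the orbit, $y$ is multiplied by powers of $2$, which are automorphisms of that group. So the two points are homoclinic only if $y=0$.
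\end{proof}

\begin{cor}\label{six}
Every combination of surjunctivity, the Moore property and the Myhill property occurs for some Smale system, subject only to the Myhill property implying surjunctivity.
\end{cor}

\begin{proof}
Let $\Sigma$ be the subshift under $X_3$. The six cases are realized as follows.
\begin{center}
\begin{tabular}{l|cc}
 & Moore & not Moore\\ \hline
Myhill & one point & $X_1$\\
surjunctive, not Myhill & two fixed points & $X_1\sqcup\{\text{point}\}$\\
not surjunctive & $X_3$ & $\Sigma$
\end{tabular}
\end{center}
For $\Sigma$, use \ref{main}. In the middle row, sending an isolated fixed point to another fixed point, and fixing everything else, is pre-injective and not surjective.

An injective endomorphism of $X_1\sqcup\{\text{point}\}$ maps non-isolated points to non-isolated points. So it restricts to $X_1$, where it is surjective, and it fixes the extra point.
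\end{proof}

\subsection{Undecidability}

{\sc Mihailova} \cite{Mi} proved that the product $F_2\times F_2$ of two free groups of rank two has a finitely generated subgroup with unsolvable membership problem. Since $F_2$ embeds in $\mathrm{SL}_2(\Z)$, there is a finitely generated subgroup $G\subset\mathrm{SL}_4(\Z)$ such that no algorithm decides whether a given matrix belongs to $G$.

Fix generators $H_{g_1},\dots,H_{g_r}$ of $G$, with $r\ge1$, forming a set closed under inversion. For $J\in\mathrm{SL}_4(\Z)$, let $X(J)$ be the system over $\Gamma'$ with $H_h=J$. The graph does not depend on $J$, and its labels are computable from $J$.

\begin{thm}\label{undec}
The Smale system $X(J)$ is surjunctive if and only if $J\notin G$. In particular, no algorithm decides whether the Smale system associated with a graph labelled by admissible $4\times4$ matrices is surjunctive.
\end{thm}

\begin{proof}
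If $J\in G$, apply \ref{pump}. Conversely, let $\Phi$ be an injective endomorphism that is not surjective. By \ref{inj}, the map $\phi$ is injective and not surjective, and every $L_\omega$ is non-singular. After replacing $\Phi$ by an iterate, we may assume that $\phi$ fixes each fixed point of $\Sigma$.

Let $\Sigma_0\subset\Sigma$ be the full shift on $g_0,\dots,g_r$. The periodic points of $\Sigma$ of least period at least $2$ lie in $\Sigma_0$ and are dense in it. The map $\phi$ permutes them, so it restricts to an automorphism of $\Sigma_0$.

Let $m$ be given by \ref{len}. If $m=0$, then $\phi$ permutes the finitely many orbits of passages of each length, and it is surjective by density. So $m>0$. The image of a passage through $h$ then has length at least $2$, and it avoids $h$. Writing $\widetilde G$ for the group $2^{\Z}G$, we obtain
$$
L_+JL_-^{-1}\in\widetilde G .
$$

Let $L_0$ be the value of $L$ at $g_0^\infty$. The images under $\phi$ of $\cdots aaug_0g_0\cdots$ and of $\cdots g_0g_0vbb\cdots$ visit the vertex $0$, so they avoid $h$. Iterating \eqref{coc} along these two points gives $L_0\in\widetilde GL_-$ and $L_+\in\widetilde GL_0$. Hence $L_0JL_0^{-1}\in\widetilde G$. This matrix has determinant $1$, so it lies in $G$.

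We can therefore write $L_0JL_0^{-1}=H(\omega')$, where $\omega'\in\Sigma_0$ equals $g_0$ at all but finitely many places. Since $\phi$ is an automorphism of $\Sigma_0$ fixing $g_0^\infty$, we have $\omega'=\phi\omega$ for a point $\omega$ of the same kind. Iterating \eqref{coc} along $\omega$ gives $L_0H(\omega)=H(\omega')L_0$. So $J=H(\omega)\in G$.
\end{proof}

\end{document}
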